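\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\M{{\bf M}}
\newcommand\B{{\mathcal B}}
\newcommand\J{{\mathcal J}}
\newcommand\diam{\operatorname{diam}}

\begin{document}
\title{Nearly Tight Frames on Compact Manifolds\\ without the $T(1)$ Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Delta$ be the Laplace-Beltrami operator of a closed Riemannian manifold $\M$, and let $f$ be a Schwartz function on $\RR^+$ which vanishes at $0$ and satisfies Daubechies' condition, with dilation parameter $a$ and bounds $A_a, B_a$. Geller and Mayeli proved that sampling the kernels of the operators $f(a^{2j}\Delta)$, on partitions of $\M$ of mesh $ba^j$, yields a frame with bounds $A_a - C_0b$ and $B_a + C_0b$ when $b$ is small. Their proof rests on pointwise kernel estimates and the $T(1)$ theorem. We give a short proof which uses neither. We apply Sobolev's inequality in the unit ball of each tangent space, integrate over $\M$ by means of Liouville's theorem on the geodesic flow, and sum a geometric series. The proof also removes the hypothesis that the cells of the partitions are not too small, and shows that $b$ may be chosen independently of $a$ as $a \to 1$.

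\medskip
{\footnotesize
\noindent Keywords and phrases: {\em Frames, Wavelets, Mexican Needlets, Sampling, Spectral Theory, Manifolds, Geodesic Flow.}

\noindent AMS Classification: 42C40, 42C15, 58J40, 46E35.}
\end{abstract}

\noindent{\bf Table of Contents}
\begin{itemize}
\item \textit{Section 1: Introduction}
\item \textit{Section 2: Frames}
\item \textit{Section 3: Comparison with Earlier Methods}
\end{itemize}

\section{Introduction}

Let $f \in {\mathcal S}(\RR^+)$ be the restriction to $[0,\infty)$ of a Schwartz function, and assume that $f(0)=0$. The example to keep in mind is $f(s) = se^{-s}$, which gives rise to the Mexican hat wavelet. For a dilation parameter $a>1$, {\em Daubechies' condition} \cite{daub} is the requirement that
\begin{equation}
\label{daub}
0 < A_a \leq \sum_{j \in \ZZ} |f(a^{2j}s)|^2 \leq B_a < \infty \qquad \mbox{for all } s>0.
\end{equation}
If $f \not\equiv 0$, it holds whenever $a$ is close to $1$, because $2\log a$ times the sum is then close to the Calder\'on integral $c = \int_0^\infty |f(t)|^2\,dt/t$.

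Now let $\M$ be a smooth, compact, connected Riemannian manifold of dimension $n$, without boundary. Write $d$ for its distance, $\mu$ for its measure and $\Delta \geq 0$ for its Laplace-Beltrami operator. Let $P$ be the orthogonal projection of $L^2(\M)$ onto the constants, which form the null space of $\Delta$. Expanding in eigenfunctions, we obtain from (\ref{daub}) that
\begin{equation}
\label{cont}
A_a\|(I-P)F\|_2^2 \leq \sum_{j \in \ZZ} \|f(a^{2j}\Delta)F\|_2^2 \leq B_a\|(I-P)F\|_2^2
\end{equation}
for all $F \in L^2(\M)$.

Frames arise when each of the integrals $\|f(a^{2j}\Delta)F\|_2^2$ is replaced by a Riemann sum. Take $0<b<1$. For each $j$, choose a partition of $\M$ into finitely many measurable sets $E_{j,k}$, and points $x_{j,k}$, such that
\begin{equation}
\label{cells}
\diam E_{j,k} \leq ba^j, \qquad x_{j,k} \in E_{j,k}.
\end{equation}
If $K_t(x,y)$ is the kernel of $f(t^2\Delta)$, put
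\begin{equation}
\label{phi}
\phi_{j,k}(y) = \mu(E_{j,k})^{1/2}\,\overline{K_{a^j}(x_{j,k},y)},
\quad\mbox{so that}\quad
\langle F,\phi_{j,k}\rangle = \mu(E_{j,k})^{1/2}\,[f(a^{2j}\Delta)F](x_{j,k}).
\end{equation}
Taking $F=1$ shows that $\phi_{j,k} \in (I-P)L^2(\M)$. The Riemann sum at scale $j$ is $\sum_k |\langle F,\phi_{j,k}\rangle|^2$. The following theorem says that the total error, over all scales, is $O(b)$.

\begin{theorem}
\label{main}
Let $f \in {\mathcal S}(\RR^+)$, with $f(0)=0$. There is a constant $C(\M,f)>0$ with the following property. Let $a>1$ be such that $(\ref{daub})$ holds, and set $C_0 = C(\M,f)/(1-a^{-2})$. Then, for every $0<b<1$ and every choice of partitions and points satisfying $(\ref{cells})$,
\[
(A_a - C_0b)\|F\|_2^2 \leq \sum_j\sum_k |\langle F,\phi_{j,k}\rangle|^2 \leq (B_a + C_0b)\|F\|_2^2
\qquad \mbox{for all } F \in (I-P)L^2(\M).
\]
Thus $\{\phi_{j,k}\}$ is a frame for $(I-P)L^2(\M)$, with these bounds, as soon as $C_0b<A_a$.
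\end{theorem}

This is the main theorem of Geller and Mayeli \cite[Theorem 1.1]{gm}, in a slightly stronger form. They assume in addition that $\M$ is oriented and that, for some $c_0,\delta_0>0$,
\begin{equation}
\label{lower}
\mu(E_{j,k}) \geq c_0(ba^j)^n \qquad \mbox{whenever } ba^j<\delta_0,
\end{equation}
and their $C_0$ depends in an unspecified way on $a$, $c_0$ and $\delta_0$. They deduce the theorem from a statement about operators \cite[Theorem 2.4]{gm}, which we also prove, as Theorem \ref{general} below.

Here is the idea. Let $\tau_j$ be the map which sends each point of $E_{j,k}$ to $x_{j,k}$, and let $u_j = f(a^{2j}\Delta)F$. The Riemann sum at scale $j$ is exactly $\|u_j\circ\tau_j\|_2^2$. So all we need to know is how much a smooth function can change, in $L^2$, when it is composed with a map that moves no point farther than $r$. Lemma \ref{move} bounds this change in terms of powers of $r^2\Delta$. For $r = ba^j$, one power of $b$ factors out, and the powers of $a^{2j}\Delta$ are absorbed by $f$. What remains is a sum of the same kind as (\ref{cont}), for a different function, and the spectral theorem disposes of it.

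Comparing a function with the step function built from its samples is a standard device in sampling theory, and so is controlling the difference by Sobolev's inequality. The closest precedents known to us are the work of F\"uhr and Gr\"ochenig \cite{fg} on groups and that of Pesenson \cite{pes04} on manifolds, where these devices are applied to band-limited functions. Our contribution is a proof of the estimate on $\M$ in a few lines, for all $r$ and all maps at once, together with the observation that it gives the whole of Theorem \ref{main}. A detailed comparison is postponed to Section 3.

\section{Frames}

Fix the integer $m = \lfloor n/2\rfloor + 2$. In this section $C$ denotes a constant which depends only on $\M$. Besides the eigenfunction expansion for $\Delta$ and the existence of minimizing geodesics, we use three textbook facts.

\begin{itemize}
\item {\em Sobolev's inequality} \cite[Section 5.6]{evans}. Let $\B$ be the closed unit ball of $\RR^n$. Since $m-1>n/2$, the space $H^{m-1}$ of the ball embeds in $C(\B)$. Applying this to the first derivatives of $v \in C^\infty(\B)$, we get
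\begin{equation}
\label{sob}
\max_{\B}|v - v(0)|^2 \leq \max_{\B}|Dv|^2 \leq C\sum_{i=1}^m \int_{\B}|D^iv(\xi)|^2\,d\xi.
\end{equation}
Here $|D^iv|$ is the Euclidean norm of the tensor of $i$th derivatives. The same inequality, with the same constant, holds on the closed unit ball $\B_x$ of each tangent space $T_x\M$, since $T_x\M$ is isometric to $\RR^n$.

\item {\em Liouville's theorem} \cite[Chapter 3, Exercise 14]{doc}. The geodesic flow on $T\M$ preserves the measure $d\xi\,d\mu(x)$. It also preserves $|\xi|$, and at time $r$ it carries $(x,\xi)$ to a vector based at $\exp_x r\xi$. Hence, for every continuous $G$ on $\M$ and every $r>0$,
\begin{equation}
\label{liou}
\int_{\M}\int_{\B_x} G(\exp_x r\xi)\,d\xi\,d\mu(x) = |\B|\int_{\M} G\,d\mu.
\end{equation}

\item {\em Elliptic regularity} \cite[Chapters 4 and 5]{taylor}. For each integer $i\geq 1$, the domain of $\Delta^{i/2}$ is the Sobolev space $H^i(\M)$, and the norm of $H^i(\M)$ is equivalent to $\|u\|_2 + \|\Delta^{i/2}u\|_2$. Apply this to $u-Pu$, and note that $\|u-Pu\|_2 \leq \lambda_1^{-i/2}\|\Delta^{i/2}u\|_2$, where $\lambda_1$ is the least positive eigenvalue. With $\nabla$ denoting the covariant derivative, this gives
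\begin{equation}
\label{ell}
\sum_{l=1}^i \|\nabla^l u\|_2^2 \leq C\|\Delta^{i/2}u\|_2^2 \qquad (1 \leq i \leq m).
\end{equation}
Since $f$ decays rapidly, it also follows that $f(t^2\Delta)$ maps $L^2(\M)$ continuously into every $H^i(\M)$, hence into $C^\infty(\M)$. So the point values in (\ref{phi}) make sense.
\end{itemize}

\begin{lemma}
\label{move}
There is a constant $C_1>0$, depending only on $\M$, as follows. Let $r>0$, and let $\tau:\M\to\M$ be a measurable map with $d(x,\tau(x)) \leq r$ for all $x$. Then, for all $u \in C^\infty(\M)$,
\[
\|u\circ\tau - u\|_2^2 \leq C_1^2\sum_{i=1}^m r^{2i}\,\|\Delta^{i/2}u\|_2^2.
\]
\end{lemma}

\begin{proof}
Replacing $r$ by $\min(r,\diam\M)$ preserves the hypothesis and does not increase the right side. So assume $r \leq \diam\M$. Put $G_i = \sum_{l=1}^i|\nabla^lu|^2$, and for $x \in \M$ put
\[
v_x(\xi) = u(\exp_x r\xi), \qquad \xi \in \B_x.
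\]
By the chain rule, an $i$th derivative of $\eta \mapsto u(\exp_x\eta)$ is a linear combination of the derivatives of $u$ of orders $1,\ldots,i$ at $\exp_x\eta$. The coefficients do not depend on $u$, and they are bounded on the compact set $\{(x,\eta) \in T\M: |\eta| \leq \diam\M\}$, because $\exp$ is smooth on $T\M$. Substituting $\eta = r\xi$, we find
\[
|D^iv_x(\xi)|^2 \leq Cr^{2i}\,G_i(\exp_x r\xi) \qquad (1 \leq i \leq m).
\]
A minimizing geodesic joins $x$ to $\tau(x)$, so $u(\tau(x))$ is one of the values of $v_x$ on $\B_x$. Also $u(x) = v_x(0)$. Therefore (\ref{sob}) gives
\[
|u(\tau(x)) - u(x)|^2 \leq C\sum_{i=1}^m r^{2i}\int_{\B_x}G_i(\exp_x r\xi)\,d\xi.
\]
Now integrate in $x$, and apply (\ref{liou}) and then (\ref{ell}).
\end{proof}

The proof never inverts $\exp_x$, and this is why $r$ may exceed the injectivity radius. We can now prove the general form of Theorem \ref{main}.

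\begin{theorem}
\label{general}
Let $f \in {\mathcal S}(\RR^+)$, with $f(0)=0$. There is a constant $C(\M,f)>0$ such that the following hold for all $a>1$ and $0<b<1$, with $C_0 = C(\M,f)/(1-a^{-2})$.

$(a)$ Let $\J$ be any subset of $\ZZ$. For $j \in \J$, choose partitions and points satisfying $(\ref{cells})$, and define $\phi_{j,k}$ by $(\ref{phi})$. Then the series
\[
Q^{\J}F = \sum_{j\in\J}|f|^2(a^{2j}\Delta)F, \qquad
S^{\J}F = \sum_{j\in\J}\sum_k\langle F,\phi_{j,k}\rangle\phi_{j,k}
\]
converge unconditionally in $L^2(\M)$ for every $F \in L^2(\M)$. They define bounded self-adjoint operators, and $\|Q^{\J} - S^{\J}\| \leq C_0b$.

$(b)$ If $\J = \ZZ$ and $(\ref{daub})$ holds, then
\[
(A_a - C_0b)(I-P) \leq S^{\ZZ} \leq (B_a + C_0b)(I-P),
\]
and the conclusion of Theorem $\ref{main}$ holds.
\end{theorem}

\begin{proof}
Set $W(s) = |f(s)|^2(1+s+\cdots+s^m)$. Since $f$ is Schwartz and vanishes at $0$, we have $W(0)=0$ and, for some constant $C_f>0$,
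\begin{equation}
\label{wbd}
W(s) \leq C_f\min(s,1/s) \qquad (s>0).
\end{equation}
Summing two geometric series, we see that $\sum_{j\in\ZZ}W(a^{2j}\lambda) \leq L$ for all $\lambda>0$, where $L = 2C_f/(1-a^{-2})$. Fix $F \in L^2(\M)$, let $u_j = f(a^{2j}\Delta)F$, and define $w_j \geq 0$ by
\[
w_j^2 = \sum_{i=0}^m a^{2ij}\|\Delta^{i/2}u_j\|_2^2 = \langle W(a^{2j}\Delta)F,F\rangle.
\]
Expanding $F$ in eigenfunctions gives
\begin{equation}
\label{wsum}
\sum_{j\in\ZZ}w_j^2 \leq L\,\|(I-P)F\|_2^2.
\end{equation}

For $j \in \J$, define $\tau_j:\M\to\M$ by $\tau_j(x) = x_{j,k}$ for $x \in E_{j,k}$. By (\ref{phi}),
\[
\sum_k|\langle F,\phi_{j,k}\rangle|^2 = \sum_k\mu(E_{j,k})\,|u_j(x_{j,k})|^2 = \|u_j\circ\tau_j\|_2^2.
\]
By (\ref{cells}), Lemma \ref{move} applies to $\tau_j$ with $r = ba^j$. As $b^{2i} \leq b^2$ for $i \geq 1$, it gives $\|u_j\circ\tau_j - u_j\|_2 \leq C_1bw_j$. Since also $\|u_j\|_2 \leq w_j$, the triangle inequality yields
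\[
\Big|\,\|u_j\circ\tau_j\|_2^2 - \|u_j\|_2^2\,\Big| \leq C_1bw_j\,(2w_j + C_1bw_j) \leq C_1(2+C_1)\,b\,w_j^2.
\]
Sum over $j$, use (\ref{wsum}), and put $C_0 = C_1(2+C_1)L$. We conclude that
\begin{equation}
\label{key}
\Big|\sum_{j\in\J}\sum_k|\langle F,\phi_{j,k}\rangle|^2 - \sum_{j\in\J}\|f(a^{2j}\Delta)F\|_2^2\Big| \leq C_0b\,\|(I-P)F\|_2^2,
\end{equation}
where the second sum is at most $L\|F\|_2^2$. For $\J = \ZZ$, (\ref{key}) and (\ref{cont}) prove Theorem \ref{main}.

It remains to restate (\ref{key}) in terms of operators. The function $\sum_{j\in\J}|f(a^{2j}\lambda)|^2$ is bounded by $L$ on $[0,\infty)$. By dominated convergence in the eigenfunction expansion, the series for $Q^{\J}F$ converges unconditionally, and $Q^{\J}$ is the corresponding bounded function of $\Delta$. By (\ref{key}), the map $V:F\mapsto(\langle F,\phi_{j,k}\rangle)_{j\in\J,\,k}$ is bounded from $L^2(\M)$ to $\ell^2$. Its adjoint sends the standard basis of $\ell^2$ to the $\phi_{j,k}$, so the series for $S^{\J}F$ converges unconditionally to $V^*VF$. The two sums in (\ref{key}) are thus $\langle S^{\J}F,F\rangle$ and $\langle Q^{\J}F,F\rangle$. The norm of a self-adjoint operator is the supremum of the modulus of its quadratic form on the unit sphere, so (a) follows. Finally, (b) follows from (\ref{key}) and (\ref{cont}).
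\end{proof}

\noindent{\bf Notes.}
1. {\em Existence of partitions.} Given $r>0$, choose a maximal set of points $y_k$ at mutual distances at least $r/2$; it is finite by compactness. Assign each point of $\M$ to the nearest $y_k$, breaking ties by the index. The $k$th cell lies in the open ball of radius $r/2$ about $y_k$, and contains the open ball of radius $r/4$. For $r = ba^j$ we obtain partitions satisfying (\ref{cells}). Since balls of small radius $\rho$ have measure comparable to $\rho^n$, these partitions also satisfy (\ref{lower}), with $c_0$ and $\delta_0$ depending only on $\M$.

\smallskip\noindent
2. {\em Near tightness.} Suppose $f \not\equiv 0$. The Daubechies bounds can be estimated in the usual way, by Poisson summation. The function $h(v) = |f(e^v)|^2$ is in ${\mathcal S}(\RR)$, since each of its derivatives is $O(e^{-|v|})$, and $\hat h(0) = c$. With $\sigma = 2\log a$, we have, for each $N \geq 2$ and uniformly in $v$,
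\[
\sigma\sum_{j\in\ZZ}|f(a^{2j}e^v)|^2 = \sum_{l\in\ZZ}\hat h(2\pi l/\sigma)\,e^{2\pi ilv/\sigma} = c + O(\sigma^N).
\]
So for $a$ near $1$, (\ref{daub}) holds with both $\sigma A_a$ and $\sigma B_a$ equal to $c + O(\sigma^N)$. Moreover $\sigma C_0 = C(\M,f)\,\sigma/(1-e^{-\sigma})$ stays bounded as $a \to 1$. Hence
\[
\frac{B_a + C_0b}{A_a - C_0b} = 1 + O\big(b + (a-1)^N\big)
\]
when $b$ and $a-1$ are both small, with no relation required between them. This includes the nearly quadratic rate in $a$ stated in \cite{gm}.

\section{Comparison with Earlier Methods}

The only complete proof of Theorem \ref{main} for general $f$ that we have found is the original one, under the hypothesis (\ref{lower}). The same scheme is used for spin wavelets in \cite{gmspin}. It has three stages.
\begin{itemize}
\item[1.] The kernel $K_t$ and its derivatives are shown to decay away from the diagonal, uniformly in $t$. This is imported from the companion paper \cite{gmcw}.
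\item[2.] Summation operators built from arbitrary molecules are shown to be bounded on $L^2(\M)$, by verifying the hypotheses of the David-Journ\'e $T(1)$ theorem \cite{dj} on $\M$.
\item[3.] The scales are split into coarse and fine ones. At the fine scales, the error of the Riemann sums is written, chart by chart, as $b$ times an average of summation operators. This involves dividing by $\mu(E_{j,k})$, which is where (\ref{lower}) enters.
\end{itemize}
None of these stages appears above, and no result of \cite{gm} or \cite{gmcw} is used. The interaction between different scales, which Stage 2 controls, is controlled here by the scalar inequality (\ref{wbd}). That inequality is also all that the proof of Theorem \ref{general} needs to know about $f$, apart from the rapid decay which makes $u_j$ smooth. On the other hand, Stages 1 and 2 give information that our argument does not. We do not reprove the theorem on summation operators for general molecules, and the spatial analysis of \cite{gm} still requires the decay of $K_t$.

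The method closest in spirit to ours is that of oscillation estimates, which goes back to Feichtinger and Gr\"ochenig (see \cite{gro} and the account in \cite{fg}). F\"uhr and Gr\"ochenig \cite[Theorem 3.5]{fg} derive sampling inequalities on a group by comparing a function with a step function, just as we compare $u_j$ with $u_j\circ\tau_j$. On stratified groups \cite[Section 5]{fg}, they bound the oscillation of a band-limited function by the mean value theorem and a local Sobolev inequality, which the group structure transports to every point. Lemma \ref{move} is a Riemannian counterpart of that estimate. The geodesic flow takes the place of translations, and (\ref{liou}) takes the place of the invariance of Haar measure.

On manifolds, inequalities of the same type as Lemma \ref{move} are due to Pesenson \cite{pes04}; see also \cite[Section 3]{pes17} and \cite[Lemma 5.4]{ffp}. They are stated for lattices of small mesh. Their proofs use Sobolev's inequality and elliptic regularity, as ours does, but they also use a covering lemma with bounded multiplicity, a partition of unity, and Taylor expansions in charts. To reach Theorem \ref{main} along that route, one would further have to pass from lattices to arbitrary partitions, and to treat the coarse scales separately. The identity (\ref{liou}) makes all of these steps unnecessary.

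Finally, there is a large literature on frames with compactly supported $f$, including the needlets of Narcowich, Petrushev and Ward \cite{npw}. Filbir and Mhaskar \cite{fm}, and Coulhon, Kerkyacharian and Petrushev \cite{ckp}, obtain sampling inequalities for band-limited functions from heat kernel bounds and localized kernels, in settings much more general than ours. Wu and Zhuang \cite{wz} have recently built nearly tight framelets on the inequality of \cite{fm}. These results do not apply directly to $f(s) = se^{-s}$, because $u_j$ then contains frequencies far higher than the partition at scale $j$ can resolve. In Lemma \ref{move}, such frequencies cost only a power of $r^2\Delta$, and the decay of $f$ pays for it.

\end{document}
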